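# Pawłucki's theorem holds exactly when the exponential is not definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawłucki proved that a Whitney regular subanalytic set with smooth singular locus of codimension one is locally a finite union of $C^1$ manifolds with boundary. Trotman and Valette extended this to polynomially bounded o-minimal structures. We remove both o-minimality and polynomial boundedness: the theorem holds in an arbitrary expansion of the real field if and only if that expansion does not define the exponential function. The same is true of the continuity of normal cones in every codimension. We also replace the Trotman–Valette condition $(r_{\int})$ by a strictly weaker Dini condition, which is sharp. Finally, we give a real algebraic hypersurface showing that Whitney's condition $(b)$ implies neither $(b^*)$ nor $(a^*)$.

## 1. Introduction

### Setting

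A *structure* is an arbitrary expansion of the real field. Equivalently, it is a collection of subsets of the spaces $\mathbb R^n$, called *definable*, that contains the semialgebraic sets and is closed under Boolean operations, products and coordinate projections. O-minimality is assumed only where stated.

A *stratified germ* $(S,X)$ consists of a $k$-dimensional $C^1$ submanifold $X\ni0$ and a set $S\supset X$ that is closed in a neighbourhood of $0$. We require that $S\setminus X$ accumulate at $0$ and be a finite disjoint union of $C^1$ submanifolds, its *strata*, which need not be connected. The germ is *definable* if $S$ and $X$ are. It has *codimension one* if $S\setminus X$ is a single stratum of dimension $k+1$.

Whitney's conditions are $C^1$ invariant, so we take coordinates $(x,y)\in\mathbb R^k\times\mathbb R^m$ with $X=\{y=0\}$. For definable germs we use definable coordinates, which exist because $X$ is locally a graph. For a point $p=(x,ru)$ of a stratum $Y$, with $r>0$ and $|u|=1$, put
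$$\alpha(p)=\sup_{|\xi|\le1}\operatorname{dist}\big((\xi,0),T_pY\big),\qquad \beta(p)=\operatorname{dist}\big((0,u),T_pY\big),$$
and let
$$\varepsilon(x_0,\delta)=\sup\{\alpha(p)+\beta(p):|x-x_0|\le\delta,\ 0<r\le\delta\}.$$
Condition $(a)$ at $x_0$ says that $\alpha(p)\to0$ as $p\to(x_0,0)$. Condition $(b)$ at $x_0$ says that $\varepsilon(x_0,\delta)\to0$ as $\delta\to0$. "Along $X$" means at every point of $X$ near $0$.

The *links* are the compact sets
$$L(x,r)=\{u\in\mathbb S^{m-1}:(x,ru)\in S\},$$
which we compare in the Hausdorff distance $d_H$. We study two conclusions.

**(P)** Near $0$, the set $S$ is a finite union of $C^1$ submanifolds with boundary $X$ and pairwise disjoint interiors.

**(H)** Near $0$, the map $(x,r)\mapsto L(x,r)$ extends continuously to $r=0$.

In codimension one, (P) implies $(b)$ by $C^1$ invariance.

Under (H), the normal cone of $S$ along $X$ is $\{(x,u):u\in L(x,0)\}$. Its fibres are the tangent cones of the fibres of $S$, and its projection to $X$ is open. Thus (H) implies Hironaka's condition $(n)$ and normal pseudo-flatness. For a definable $X$ of class $C^2$, one can use the coordinates given by an orthonormal normal frame. These statements then refer to the nearest-point retraction.

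### Previous results

Pawłucki [P] proved that $(b)$ implies (P) for subanalytic germs of codimension one. Trotman and Valette [TV, Corollary 3.11] extended this to polynomially bounded o-minimal structures, and showed that it fails in all other o-minimal structures. This is the most general version known to me.

That $(b)$ implies $(n)$ and normal pseudo-flatness is due to Hironaka [H] for analytic sets; see [OT, TV] for extensions. Mäder and Waas [MW] obtain continuity of tangent cones under a Łojasiewicz-type hypothesis. Continuity of the density along Whitney strata was proved for subanalytic sets by Valette [V], after work of Comte [C]. Nguyen and Valette [NV] proved it in polynomially bounded o-minimal structures.

For arbitrary o-minimal structures, Trotman and Valette use the condition
$$(r_{\int})\qquad\int_0^{\delta}\kappa(t)\,dt<\infty\ \text{ for some }\delta>0,\qquad \kappa(t)=\sup_{|x|=t}\frac{\alpha(x,y)}{|y|},$$
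where the supremum is over points of $S\setminus X$ in a fixed neighbourhood of $0$. From $(a)$ and $(r_{\int})$ they deduce continuity of the density, $(n)$, normal pseudo-flatness and, in codimension one, (P) [TV, Theorems 3.7 and 3.8, Corollary 3.10].

### New results

**Theorem A.** *For any structure, the following are equivalent.*

1. *The function $\exp:\mathbb R\to\mathbb R$ is not definable.*
2. *Every definable stratified germ of codimension one that is $(b)$-regular along $X$ satisfies (P).*
3. *Every definable stratified germ that is $(b)$-regular along $X$ satisfies (H).*

*Moreover, suppose these hold and a definable stratified germ is $(b)$-regular at the single point $0$. Then there is $C$ such that, for all small $\delta$,*
$$d_H\big(L(x,r),L(x',r')\big)\le C\,\varepsilon(0,\delta)\qquad(|x|,|x'|\le\delta,\ \ 0<r,r'\le\delta).\tag{1}$$

In other words, the exponential can be defined from any counterexample to Pawłucki's theorem. Theorem A contains [TV, Corollary 3.11], and it needs only $C^1$ strata.

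For an example of its wider scope, expand the real field by all subsets of all Cartesian powers of $2^{\mathbb Z}$. This structure does not define $\mathbb Z$ [FM]. Since it defines $2^{\mathbb Z}$, it cannot define $\exp$, so Theorem A applies. Yet its definable sets can have infinitely many components, and its continuous definable functions can grow arbitrarily fast. In particular, no Łojasiewicz inequality is available.

The next theorem covers structures that do define $\exp$. Say that a stratified germ satisfies **(D)**, in the chosen coordinates, if $(a)$ holds along $X$ and, for some $\delta_0>0$,
$$\int_0^{\delta_0}b(r)\frac{dr}{r}<\infty,\qquad b(r)=\sup\{\beta(x,y):|x|\le\delta_0,\ 0<|y|\le r\}.$$
Since $b$ is monotone, (D) implies $(b)$ along $X$.

**Theorem B.**

1. *With no definability assumption, (D) implies (H), and in codimension one it implies (P).*
2. *If the strata are definable in an o-minimal structure and satisfy the frontier condition, then (D) implies that the density of $S$ is continuous along $X$.*
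3. *For strata definable in an o-minimal structure, $(a)$ along $X$ and $(r_{\int})$ imply (D). The converse fails even for semialgebraic germs. If the structure is also polynomially bounded, then $(b)$ along $X$ implies (D).*
4. *Let $\omega:(0,1]\to(0,\infty)$ be continuous and nondecreasing, with $\int_0^1\omega(r)\,dr/r=\infty$. Then each conclusion in parts 1 and 2 fails for some germ that is $(b)$-regular along $X$ and has $b(r)=o(\omega(r))$. If $\omega$ is definable in an o-minimal structure, these germs are definable in an o-minimal expansion of it.*

Conditions $(a^*)$ and $(b^*)$ require $(a)$ and $(b)$, respectively, to survive intersection with generic submanifolds containing $X$; see [TV, §2]. For subanalytic sets, Navarro Aznar and Trotman [NT] proved that $(b)$ implies $(b^*)$ when $\dim X=1$. Comte and Merle [CM, §4] record that in general it was unknown whether $(b)$ even implies $(a^*)$. The following is, to my knowledge, the first counterexample to either implication.

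**Theorem C.** *In $\mathbb R^5$, let*
$$S=\{z^7+z(x_1y_1+x_2y_2)^4=(y_1^2+y_2^2)^5\},\qquad X=\{y_1=y_2=z=0\}.$$
*Then $Y=S\setminus X$ is smooth and $(b)$-regular over $X$ at every point. For every $a\in\mathbb R^2\setminus\{0\}$, the hyperplane $H_a=\{z=a\cdot y\}$ is transverse to $Y$, but $Y\cap H_a$ is not $(a)$-regular over $X$ at $0$.*

These sections have codimension one and fail (P). So statement 3 of Theorem A cannot be reduced to Pawłucki's theorem by taking generic sections, even for algebraic sets.

## 2. A growth dichotomy without o-minimality

We use two published facts about any structure that does not define $\mathbb Z$.

**(F1)** Every nonempty bounded nowhere dense definable subset of $\mathbb R$ has upper Minkowski dimension $0$ [FHM].

**(F2)** Every continuous definable function on an open interval is $C^2$ on a dense open subset [HW, Theorem B and Fact 1.2]. This one-variable case is credited there to Fornasiero.

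A structure that defines $\mathbb Z$ defines every closed set, and hence $\exp$. So both facts hold whenever $\exp$ is not definable.

Call a function $f$ on an interval in $(0,\infty)$ *$\lambda$-log-Lipschitz* if $|f(t)-f(s)|\le\lambda\log(t/s)$ whenever $s\le t$. This is equivalent to
$$|f(t)-f(s)|\le\lambda\,(t/s-1)\quad\text{whenever }s\le t.\tag{2}$$
Indeed, subdivide $[s,t]$ geometrically and use $n((t/s)^{1/n}-1)\to\log(t/s)$. Thus the property can be expressed in every structure.

For o-minimal structures, the next proposition follows from Miller's dichotomy [M].

**Proposition 2.1.** *If $\exp$ is not definable, then every definable $1$-log-Lipschitz function $\varphi:[1,\infty)\to\mathbb R$ is bounded.*

*Proof.* Suppose $\varphi$ is unbounded. Replacing it by $t\mapsto\max_{1\le s\le t}|\varphi(s)-\varphi(1)|$, we may assume that it is nondecreasing and maps onto $[0,\infty)$. We will define the logarithm, which is a contradiction.

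*Step 1: long intervals of regularity.* Let $U\subset(1,\infty)$ be the set of points near which $\varphi$ is $C^2$ and $(t\varphi'(t))'$ has constant sign (positive, negative or zero). This set is open and definable, and it is dense by (F2). On each interval contained in $U$, the function $t\varphi'(t)$ is monotone.

By (F1), the closed set $[1,\infty)\setminus U$ is Lebesgue null. Since $\varphi$ is Lipschitz and proper, the definable set
$$E=\varphi\big([1,\infty)\setminus U\big)$$
is null and closed, hence nowhere dense.

We claim that $[0,\infty)\setminus E$ contains arbitrarily long intervals. Otherwise there are $M\ge1$ and points $e_j\in E\cap[2jM,(2j+1)M]$ for all $j\ge1$. The points $1/e_1,\dots,1/e_N$ are then at mutual distance at least $1/(M(2N+1)^2)$. So the bounded nowhere dense definable set $\{1/v:v\in E,\ v\ge1\}$ has upper Minkowski dimension at least $1/2$. This contradicts (F1) and proves the claim.

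Put $G(s)=\varphi(e^s)$; we do not need $G$ to be definable. For any $N>0$, take the preimage under $G$ of a compact interval of length $N$ in $[0,\infty)\setminus E$. This is a compact interval $I$ on which $G'$ is continuous and monotone, with
$$0\le G'\le1,\qquad\int_IG'=N.$$

*Step 2: almost constant derivative.* Fix $T>0$ and $0<q<1$. Cut $I$ into consecutive closed pieces of length $T$, the last possibly shorter, starting at the end where $G'$ is largest.

Suppose that $\min G'\le q\max G'$ on every piece of full length. By monotonicity, $G'\le q^j$ on the $j$-th piece, for $j=0,1,\dots$. Hence $N\le T/(1-q)$. Choosing $N$ larger than this, we obtain an interval of length $T$ on which $\min G'>q\max G'$.

*Step 3: defining the logarithm.* For $\mu>1$, let $g(\mu)$ be the infimum of
$$\frac{\varphi(\mu t)-\varphi(t)}{c}$$
over all $t>1$ and $c>0$ such that $[t,\mu t]\subset U$ and $s\varphi'(s)\ge c$ on $[t,\mu t]$. This is a first-order definition.

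Integration gives $g(\mu)\ge\log\mu$. Step 2, with $T=\log\mu$ and $c=\min G'>0$, gives $g(\mu)\le q^{-1}\log\mu$ for every $q\in(0,1)$. Hence $g=\log$. ∎

**Proposition 2.2.** *Suppose $\exp$ is not definable, and let $(f_a)$ be a definable family of real functions on $(0,\rho)$. There is a constant $C_0$ such that, whenever $f_a$ is $\lambda$-log-Lipschitz on $(0,\delta]$ with $\delta<\rho$,*
$$|f_a(t)-f_a(s)|\le C_0\lambda\qquad(0<s,t\le\delta).$$

*Proof.* The case $\lambda=0$ is trivial. By (2), the triples $(a,\delta,\lambda)$ with $\lambda>0$ that satisfy the hypothesis form a definable set $\mathcal A$, which we may assume nonempty. For $T\ge1$ put
$$\varphi(T)=\sup\left\{\frac{|f_a(t)-f_a(s)|}{\lambda}:(a,\delta,\lambda)\in\mathcal A,\ 0<s\le t\le\min(\delta,Ts)\right\}.$$
This function is definable and nondecreasing, and $0\le\varphi(T)\le\log T$. Splitting $[s,t]$ at $\min(t,Ts)$ shows that
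$$\varphi(TT')\le\varphi(T)+\log T'\qquad(T,T'\ge1).$$
So $\varphi$ is $1$-log-Lipschitz, and it is bounded by Proposition 2.1. Take $C_0=\sup\varphi$. ∎

## 3. The motion of the links

No definability is used in this section. The idea of integrating a bound on Whitney's condition in the radial direction goes back to Hironaka [H].

Let $(S,X)$ be $(b)$-regular at $0$. Restrict to a box $\{|x|<\rho,\ |y|<\rho\}$ in which $S$ is closed and $\alpha+\beta\le1/2$. Put
$$\Omega=\{|x|<\rho\}\times(0,\rho),\qquad\Phi(x,y)=(x,|y|).$$
The map $\Phi:S\setminus X\to\Omega$ is proper.

**Lemma 3.1.** *Let $p=(x,ru)$ lie in a stratum $Y$. For each $(\xi,\tau)\in\mathbb R^k\times\mathbb R$ there is $\dot u\perp u$ such that*
$$(\xi,\tau u+r\dot u)\in T_pY,\qquad r|\dot u|\le3\big(\alpha(p)|\xi|+\beta(p)|\tau|\big).$$
*In particular, $\Phi|_Y$ is a submersion. Its coarea Jacobian tends to $1$ as $\alpha+\beta\to0$.*

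*Proof.* Let $\Pi$ and $Q$ be the orthogonal projections onto $E=\mathbb R^k\times\mathbb Ru$ and $T_pY$ respectively, and put $A=\Pi Q|_E$. For $e=(\xi,\tau u)$ we have
$$|Ae-e|\le|Qe-e|\le\alpha|\xi|+\beta|\tau|\le|e|/2.$$
So $A$ is invertible and $\|A^{-1}\|\le2$. The vector $w=QA^{-1}e\in T_pY$ satisfies $\Pi w=e$, and
$$|w-e|\le|A^{-1}(e-Ae)|+|Qe-e|\le3|Qe-e|.$$
This is the required vector. Finally, $d\Phi$ is identified with $\Pi$, so the Jacobian is $\sqrt{\det A}$, and $\|A-I\|\le\alpha+\beta$. ∎

For an affine path $\gamma(t)=(x(t),r(t))$ in $\Omega$, with $0\le t\le1$, put
$$v(\gamma)=\sup\left\{\frac{3\big(\alpha(p)|x'|+\beta(p)|r'|\big)}{r(t)}:0\le t\le1,\ p\in S,\ \Phi(p)=\gamma(t)\right\}.$$
Call a map $F$ from $\Omega$ to a metric space *$K$-controlled* if
$$d\big(F(\gamma(0)),F(\gamma(1))\big)\le Kv(\gamma)$$
for every such path.

**Lemma 3.2.** *All links over $\Omega$ are nonempty, and $L$ is $1$-controlled.*

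*Proof.* Let $u_0\in L(\gamma(0))$ and $v'>v(\gamma)$. The set
$$\{(t,u):0\le t\le1,\ u\in L(\gamma(t)),\ |u-u_0|\le v't\}$$
is nonempty and compact. Choose a point $(t,u)$ in it with $t$ maximal.

Suppose $t<1$. By Lemma 3.1, the path $\gamma$ lifts near $t$ to a $C^1$ path $(x(s),r(s)u(s))$ in a stratum, with $u(t)=u$ and $|u'(t)|<v'$. This contradicts maximality.

Thus $L(\gamma(1))$ contains a point within $v'$ of $u_0$. Some link is nonempty and $\Omega$ is convex, so all links are nonempty. Reversing $\gamma$ and letting $v'\downarrow v(\gamma)$ gives the bound. ∎

Let $F$ be $K$-controlled. If $\beta\le\lambda$ above $\{x\}\times[s,t]$, then geometric subdivision, as in (2), gives
$$d\big(F(x,s),F(x,t)\big)\le3K\lambda\log(t/s).\tag{3}$$

Now suppose that $B=\{|x-x_0|\le\delta,\ 0<r\le\delta\}$ is contained in $\Omega$. Any two points of $B$ are joined by two vertical segments and a horizontal segment at height $\delta$ of length at most $2\delta$. Therefore
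$$\operatorname{diam}F(B)\le2\sup_{(x,r)\in B}d\big(F(x,r),F(x,\delta)\big)+6K\varepsilon(x_0,\delta).\tag{4}$$
If the target is complete and the right side tends to $0$ with $\delta$, then $F$ has a limit at $(x_0,0)$. If this holds for every $x_0$ near $0$, these limits give a continuous extension of $F$ to $r=0$. Recall that the nonempty compact subsets of a sphere form a complete space under $d_H$.

**Lemma 3.3.** *In codimension one, $(b)$ along $X$ and (H) imply (P).*

*Proof.* Shrink the box so that both hypotheses hold throughout it. The map $\Phi:S\setminus X\to\Omega$ is a proper local diffeomorphism, hence a finite covering. It is trivial because $\Omega$ is convex. Its sheets have $C^1$ parametrisations
$$\Psi_j(x,r)=(x,ru_j(x,r)),\qquad j=1,\dots,N.$$

The set $L(x_0,0)$ is a Hausdorff limit of $N$-point sets, so it is finite. It contains the cluster set of $u_j$ at $(x_0,0)$. That cluster set is a nested intersection of compact connected sets, so it is connected and is therefore a single point. Hence each $u_j$ extends continuously to $r=0$.

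The lifts in Lemma 3.1 are now unique, so
$$r\|\partial_xu_j\|\le3\alpha,\qquad r|\partial_ru_j|\le3\beta.$$
As $(x,r)\to(x_0,0)$, it follows that $d\Psi_j$ tends to the injective linear map $(\xi,\tau)\mapsto(\xi,\tau u_j(x_0,0))$. Thus $\Psi_j$ is a $C^1$ immersion up to $r=0$. It is an embedding because $\Phi$ is a continuous left inverse. ∎

## 4. Proof of Theorem A

Assume that $\exp$ is not definable. Let $(S,X)$ be definable and $(b)$-regular at $0$. The functions
$$f_{x,w}(r)=\operatorname{dist}\big(w,L(x,r)\big),\qquad |x|<\rho,\quad w\in\mathbb S^{m-1},$$
form a definable family, and
$$d_H\big(L(x,s),L(x,t)\big)=\sup_w|f_{x,w}(s)-f_{x,w}(t)|.$$

Let $B\subset\Omega$ be as in (4). By Lemma 3.2 and (3), $f_{x,w}$ is $3\varepsilon(x_0,\delta)$-log-Lipschitz on $(0,\delta]$ whenever $|x-x_0|\le\delta$. Proposition 2.2 gives a constant $C_0$, independent of $x_0$ and $\delta$, such that
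$$d_H\big(L(x,r),L(x,\delta)\big)\le3C_0\,\varepsilon(x_0,\delta)\qquad\text{for }(x,r)\in B.$$
By (4),
$$\operatorname{diam}L(B)\le6(C_0+1)\,\varepsilon(x_0,\delta).$$
Taking $x_0=0$ proves (1). If $(b)$ holds along $X$, the same estimate gives (H), and Lemma 3.3 gives (P) in codimension one. So statement 1 implies statements 2 and 3.

Conversely, if $\exp$ is definable, then so is Pawłucki's example [P; TV, §4]:
$$Y=\{(x,z,g(x,z)):|x|<1,\ 0<z<1\},\qquad g(x,z)=z^{1+x^2},$$
with $X$ the $x$-axis. It is $(b)$-regular along $X$, since
$$\alpha\le|g_x|\le2z|\log z|,\qquad\beta\le|g_z-g/z|=x^2z^{x^2}\le\frac1{|\log z|}.$$
Each link is a single direction, of slope $z^{x^2}$. As $z\to0$, this slope tends to $1$ if $x=0$ and to $0$ if $x\ne0$. So (H) fails. So does (P), because the inward unit normal to the boundary of a $C^1$ manifold with boundary is continuous. ∎

## 5. Proof of Theorem B

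In parts 2 and 3 we use standard o-minimal facts [DM]: monotonicity, definable choice, $C^1$ cell decomposition, dimension theory, uniform finiteness and the definable $C^1$ Sard theorem.

### Part 1

Assume (D), take $\rho\le\delta_0$, and let $F$ be $K$-controlled. Apply (3) on the intervals of a fine partition and pass to the limit in the Riemann sums, using that $b$ is monotone. This gives
$$d\big(F(x,r),F(x,\delta)\big)\le3K\int_0^\delta b(s)\frac{ds}{s}\qquad(0<r\le\delta).$$
Together with (4), this proves:

$(*)$ *Under (D), every controlled map into a complete metric space extends continuously to $r=0$ near $0$.*

Lemmas 3.2 and 3.3 now give part 1.

### Part 2

Let $d$ be the dimension of the germ $S$. Put $\nu=d-k-1$ and $V(x,r)=\mathcal H^\nu(L(x,r))$. We show that $V$ is controlled. As in [C, V], we use the Cauchy–Crofton formula and discriminants, but we estimate the speed of the discriminant directly.

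The frontier condition implies that the $d$-dimensional strata are open in $S$. If $\nu=0$, then $\Phi$ is a finite covering and $V$ is constant. Suppose $\nu\ge1$.

By Lemma 3.1, the strata cut each link into manifolds of dimension at most $\nu$. For an orthogonal projection $\pi:\mathbb R^m\to\mathbb R^\nu$, call a point of the link *critical* if the restriction of $\pi$ to the manifold through that point is not a submersion there. Let $\Delta(x,r,\pi)$ be the image under $\pi$ of the critical points.

These images form a definable family of subsets of the unit ball, each of dimension at most $\nu-1$. By uniform finiteness and the Cauchy–Crofton formula, there is a constant $M$, independent of $(x,r,\pi)$, such that:

- $\mathcal H^{\nu-1}(\Delta(x,r,\pi))\le M$;
- almost every fibre of $\pi$ on $L(x,r)$ has at most $M$ points.

Fix $\pi$ and an affine path $\gamma$. Write $\Delta_t=\Delta(\gamma(t),\pi)$ and $\Sigma_\pi=\bigcup_{0\le t\le1}\Delta_t$. We claim that
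$$\mathcal H^\nu(\Sigma_\pi)\le Mv(\gamma).\tag{5}$$

The set $\{(t,w):0<t<1,\ w\in\Delta_t\}$ has dimension at most $\nu$. Choose definably a critical point $u(t,w)$ above each of its points. Partition the set into finitely many $C^1$ cells $\Gamma$, on each of which this choice is $C^1$ and corresponds to a single stratum $Y$. Cells of dimension less than $\nu$ project to null subsets of $\mathbb R^\nu$, so consider a cell of dimension $\nu$.

On the manifold $\{(t,u):0<t<1,\ (x(t),r(t)u)\in Y\}$, where $|u|=1$, consider the map $G(t,u)=(t,\pi u)$. At the chosen critical points, $dG$ has rank at most $\nu$. Its image contains $T\Gamma$, because our choice is a section of $G$ over $\Gamma$. So its image equals $T\Gamma$.

By Lemma 3.1, $T\Gamma$ therefore contains a vector $(1,\dot w)$ with $|\dot w|\le v(\gamma)$. Hence the unit normal $(n_t,n_w)$ to $\Gamma$ satisfies $|n_t|\le v(\gamma)|n_w|$. Writing $\Gamma_t$ for the slice of $\Gamma$ at time $t$, the area and coarea formulas give
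$$\mathcal H^\nu(\operatorname{pr}_w\Gamma)\le\int_\Gamma|n_t|\le v(\gamma)\int_\Gamma|n_w|=v(\gamma)\int_0^1\mathcal H^{\nu-1}(\Gamma_t)\,dt.$$
Summing over the cells proves (5), since $\Delta_0$ and $\Delta_1$ are $\mathcal H^\nu$-null.

For $w\notin\Sigma_\pi$, consider the compact set $\{(t,u):u\in L(\gamma(t)),\ \pi u=w\}$. Its points correspond to points of $d$-dimensional strata at which $(x,ru)\mapsto(x,r,\pi u)$ is a local diffeomorphism. As these strata are open in $S$, the set is a finite covering of $[0,1]$, possibly empty. So $L(\gamma(0))$ and $L(\gamma(1))$ have equally many points above $w$.

The Cauchy–Crofton formula, with its dimensional constant $c$, now gives
$$|V(\gamma(0))-V(\gamma(1))|\le cM\sup_\pi\mathcal H^\nu(\Sigma_\pi)\le cM^2v(\gamma).$$
Thus $V$ is controlled, and by $(*)$ it extends continuously to $r=0$.

Finally, for any $\nu\ge0$, the coarea formula for $\Phi$ and Lemma 3.1 give, as $t\to0$,
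$$\mathcal H^d\big(S\cap B((x_0,0),t)\big)=(1+o(1))\int_{\substack{|x-x_0|^2+r^2<t^2\\ r>0}}r^\nu V(x,r)\,dx\,dr.$$
Compare this with the same formula for a $d$-plane containing $X$. The density of $S$ at $x_0$ is $V(x_0,0)/\mathcal H^\nu(\mathbb S^\nu)$, which is continuous in $x_0$.

### Part 3

Assume $(a)$ and $(r_{\int})$. Choose $\delta_0$ so small that the definable function $\kappa$ is finite, continuous and integrable on $(0,\delta_0]$. Put
$$b_0(r)=\sup\{\beta(x,y):|x|\le\delta_0,\ |y|=r\}.$$
If $b_0$ vanishes near $0$, then (D) holds. Otherwise, for small $r$, there is a definable $C^1$ arc $p(r)=(x(r),ru(r))$ in a single stratum, with $|x(r)|\le\delta_0$, $|u(r)|=1$ and $\beta(p(r))\ge b_0(r)/2$.

Since $p'=(x',u+ru')$ is tangent to the stratum, $\beta\le\alpha|x'|+r|u'|$ along the arc. Hence
$$\frac{b_0(r)}{2r}\le\kappa(|x(r)|)\,|x'(r)|+|u'(r)|,$$
where the first term on the right is omitted if $x$ is constant near $0$.

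Bounded definable arcs have finite length, so $|u'|$ and $|x'|$ are integrable near $0$. For nonconstant $x$ there are two cases.

- If $x(r)$ has a nonzero limit, then $\kappa(|x(r)|)$ is bounded.
- If $x(r)\to0$, then $x/|x|$ and $x'/|x'|$ have the same limit, by l'Hôpital's rule. So $|x'|\le2\frac{d}{dr}|x|$ for small $r$, and the substitution $t=|x(r)|$ shows that $\kappa(|x|)|x'|$ is integrable.

In all cases $b_0(r)/r$ is integrable near $0$. Being definable, $b_0$ is monotone near $0$, and integrability forces it to be nondecreasing there. Thus $b=b_0$ near $0$, and (D) holds.

To see that the converse fails, take $k=2$ and
$$Y=\{(x_1,x_2,z,f):z>0\},\qquad f=\frac{x_1z^{5/2}}{x_1^2+z^2}.$$
Both $|\nabla f|$ and $|f|/z$ are $O(z^{1/2})$, uniformly in $x$. So $\alpha+\beta=O(z^{1/2})$ and (D) holds. Where $x_1=0$, we have $|y|=z$ and $\alpha=\sqrt{z/(1+z)}$, for every $x_2$. Therefore $\kappa(t)=\infty$ for all small $t$.

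Finally, if $(b)$ holds along $X$, then $b(r)\to0$ by compactness, for small $\delta_0$. In a polynomially bounded o-minimal structure this gives $b(r)=O(r^c)$ for some $c>0$, and (D) follows.

### Part 4

Put
$$\Lambda(r)=\int_r^1\omega(s)\frac{ds}{s},\qquad\theta(x,r)=\arctan\big(x\Lambda(r)\big).$$
Let $X$ be the $x$-axis, and let
$$Y=\{(x,r\cos\theta,r\sin\theta):|x|<1,\ 0<r<1\}.$$
We have $\Lambda(r)\to\infty$ as $r\to0$, and $\Lambda(r)\le\omega(1)\log(1/r)$. Moreover,
$$\alpha\le r|\theta_x|\le r\Lambda(r),\qquad\beta\le r|\theta_r|=\frac{|x|\,\omega(r)}{1+x^2\Lambda(r)^2}\le\frac{\omega(r)}{2\Lambda(r)}.$$
The function $\omega/\Lambda$ is nondecreasing. So $(b)$ holds along $X$ and $b(r)=o(\omega(r))$.

As $r\to0$, the angle $\theta$ tends to $\pi/2$ for $x>0$ and to $-\pi/2$ for $x<0$. Hence (H) and (P) fail.

For the density, take the solid region swept out by the angles in $[\theta(x,r),\pi]$. Stratify it by $X$, $Y$, a half-plane and its interior. The same bounds on $\alpha$ and $\beta$ hold. Its density along $X$ is $1/4$ for $x>0$ and $3/4$ for $x<0$.

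Both examples are definable from $\Lambda$. If $\omega$ is definable in an o-minimal structure, then $\Lambda$ is definable in its Pfaffian closure, which is o-minimal [S]. ∎

## 6. Proof of Theorem C

Write $x,y\in\mathbb R^2$, $r=|y|$, $\ell=x\cdot y$, and
$$f=z^7+z\ell^4-r^{10}.$$
If $y=0$, the equation $f=0$ forces $z=0$. If $y\ne0$, it has exactly one solution $z$, and $z>0$.

Put $\sigma=z^6+\ell^4$. On $Y$ we have $z\sigma=r^{10}$, so
$$z\le r^{10/7},\qquad\sigma\ge r^{60/7},\qquad f_z=7z^6+\ell^4\ge\sigma>0.$$
In particular, $Y$ is smooth and its closure contains $X$. Also, on $Y$,
$$y\cdot f_y+zf_z=7z^7+5z\ell^4-10r^{10}=-3z^7-5z\ell^4.\tag{6}$$

**Whitney regularity.** Since $f_x=4z\ell^3y$ and $|\ell|^3\le\sigma^{3/4}$,
$$\alpha=\frac{|f_x|}{|\nabla f|}\le4zr\sigma^{-1/4}\le4r^{2/7}.$$
By (6),
$$\beta=\frac{|y\cdot f_y+zf_z|}{|(y,z)|\,|\nabla f|}\le\frac{5z}{r}\le5r^{3/7}.$$
So $(b)$ holds at every point of $X$.

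**Transversality.** Use $(x,y)$ as linear coordinates on $H_a$, and put $g(x,y)=f(x,y,a\cdot y)$. On $Y\cap H_a$, equation (6) gives
$$y\cdot g_y=-3z^7-5z\ell^4\ne0.$$
Hence $H_a$ is transverse to $Y$.

**Failure of $(a)$.** For small $r>0$, put $z=(r^{10}/2)^{1/7}$. Since $z/r\to0$ and $a\ne0$, there is a unit vector $u$ with $a\cdot u=z/r$. Let $u^\perp$ be a unit vector orthogonal to $u$, and set
$$y=ru,\qquad x=\frac{z^{3/2}}{r}\,u-2z^{1/2}(a\cdot u^\perp)\,u^\perp.$$
Then $\ell=z^{3/2}$, so $f=2z^7-r^{10}=0$. These points lie in $Y\cap H_a$ and tend to $0$ as $r\to0$. At them,
$$g_x=4z^{11/2}y,\qquad g_y=4z^{11/2}x-10r^8y+8z^6a.$$
The choice of $x$ gives $g_y\cdot u^\perp=0$, and (6) gives $g_y\cdot y=-8z^7$. Therefore
$$\frac{|g_y|}{|g_x|}=\frac{8z^7/r}{4z^{11/2}r}=\frac{2z^{3/2}}{r^2}\le2r^{1/7}\longrightarrow0.$$
In these coordinates, the unit normals to $Y\cap H_a$ thus accumulate at a unit vector tangent to $X$. The corresponding limit of tangent spaces does not contain $X$, so $(a)$ fails at $0$.

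The hyperplanes $H_a$ with $a\ne0$ form a dense open set of the hyperplanes containing $X$. Hence both $(a^*)$ and $(b^*)$ fail at $0$. ∎
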